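\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newcommand{\EFX}{\textsf{EFX}}
\newcommand{\EFkX}{\textsf{EF}$k$\textsf{X}}

\title{Envy-Free Allocation of Indivisible Goods up to Any $k$ Goods,\\ with $k$ Independent of the Number of Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of $m$ indivisible goods among $n$ agents with additive valuations. An allocation is envy-free up to any $k$ goods (\EFkX) if deleting any $k$ goods from a bundle removes all envy toward it. The case $k=1$ is \EFX, whose existence is a central open problem. For five or more agents, no $k$ independent of $m$ was known to suffice unless goods are discarded or envy is only approximately removed. We prove that for every $n$ there is a $k$, depending on $n$ alone, such that every instance has a complete and exact \EFkX{} allocation. More precisely, there are an allocation and a set of $n^{O(n^2)}$ exceptional goods such that deleting any three other goods from a bundle removes all envy toward it. The proof turns a small reserve of goods into a divisible currency, and uses it to split the agents into groups that agree on the values of the goods they hold.
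\end{abstract}

\section{Introduction}

\subsection{Envy-Freeness up to Any $k$ Goods}

A set $M$ of $m$ indivisible goods is to be divided among a set $N$ of $n$ agents. Agent $i$ has a value $v_i(g)\ge 0$ for each good $g$, and her value for a set is the sum of her values for its goods. An allocation $X=(X_1,\dots,X_n)$ is a partition of the whole of $M$. It is \emph{envy-free} if $v_i(X_i)\ge v_i(X_j)$ for all $i,j$. Since one good cannot be given to two agents, this requirement has to be relaxed.

\emph{Envy-freeness up to one good} (\textsf{EF1}) asks that the deletion of some good from $X_j$ removes the envy of $i$, and it can always be achieved~\cite{budish,lipton}. \emph{Envy-freeness up to any good} (\EFX)~\cite{caragiannis} asks that the deletion of any good does so. \EFX{} allocations exist for three agents~\cite{three}, and the question is open for four or more. The gap between the two notions is that in \EFX{} the envy is measured against the \emph{least} valuable good of a bundle, however small that good is.

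One way to keep this feature and still prove existence is to give up the comparison of individual bundles. Baklanov et al.~\cite{baklanov1,baklanov2} introduced \textsf{PROPm} as a step toward \EFX. Kobayashi and Mahara~\cite{km} strengthened it to \textsf{PROPavg}, in which an agent may fall short of her proportional share by the average of the least valuable goods in the other bundles. Both notions can always be achieved, but neither is a pairwise guarantee.

Another way, due to Akrami, Rezvan and Seddighin~\cite{ars}, keeps every pairwise comparison and deletes more goods. An allocation is \emph{envy-free up to any $k$ goods} (\EFkX) if
\[
v_i(X_i)\ge v_i(X_j\setminus Y)\qquad\text{for all $i,j\in N$ and $Y\subseteq X_j$ with $|Y|=\min\{k,|X_j|\}$.}
\]
An allocation into bundles of nearly equal size is \EFkX{} for $k=\lceil m/n\rceil$, so the question is whether $k$ can be independent of $m$. For four agents $k=2$ suffices~\cite{ags}. For more agents, the known general results are approximate~\cite{fkw,akmv}.

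It is known that \EFX{} can be achieved by leaving fewer than $n$ goods unallocated~\cite{charity}. One might hope to hand out these goods at the price of a larger $k$. Example~\ref{ex} shows that this fails for every $k$.

\subsection{Our Contribution}

\begin{example}\label{ex}
Two agents have the same valuation. Three goods $g_1,g_2,g_3$ have value $1$, and $2k$ goods have value $0$. Give agent $i$ the good $g_i$ and $k$ of the worthless goods. This partial allocation is envy-free and leaves only $g_3$. Whoever receives $g_3$ is still envied after her $k$ worthless goods are deleted. To obtain \EFkX, some of these goods have to move to the other agent.
\end{example}

We show that a value of $k$ independent of $m$ exists for every number of agents.

\begin{theorem}\label{thm:main}
For every $n$ there is a $k=n^{O(n^2)}$ such that every instance with $n$ agents and non-negative additive valuations has an \EFkX{} allocation.
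\end{theorem}

No good is discarded, the inequalities are exact, and the deleted goods may have value zero. We prove a stronger statement, in which $n$ affects only the number of exceptional goods. Let $\kappa(n)=(1000n^3)^{(7n+1)(n+3)}$.

\begin{theorem}\label{thm:three}
Every instance with $n$ agents and non-negative additive valuations has an allocation $X$ and a set $B\subseteq M$ with $|B|\le\kappa(n)$ such that
$v_i(X_i)\ge v_i(X_j\setminus Y)$ for all $i,j\in N$ and all $Y\subseteq X_j\setminus B$ with $|Y|=3$.
\end{theorem}

Any $\kappa(n)+3$ goods include three outside $B$, so Theorem~\ref{thm:main} follows. Table~\ref{table} compares it with earlier results. Our theorems do not settle the existence of \EFX{} allocations. The bound on $k$ is large, and the allocation we construct need not be \textsf{EF1}.

\begin{table}[h]
\caption{Existence results for arbitrary additive valuations. An $\alpha$-\EFkX{} allocation satisfies the inequalities of \EFkX{} with the right-hand sides multiplied by $\alpha$.}\label{table}
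\centering
\begin{tabular}{llll}\hline
Agents & Guarantee & Unallocated goods & Reference\\\hline
$n\le3$ & \EFX & none & \cite{pr,three}\\
$n=4$ & \textsf{EF2X} & none & \cite{ags}\\
any $n$ & \EFX & up to $n-2$ & \cite{charity,berger,mahara}\\
any $n$ & $\frac{k+1}{k+2}$-\EFkX{} for $k\ge2$ & none & \cite{fkw}\\
any $n$ & \EFkX{} for $k=n^{O(n^2)}$ & none & \textbf{Theorem~\ref{thm:main}}\\\hline
\end{tabular}
\end{table}

\subsection{Our Techniques}

We put the most valuable goods into one set $P$, hold the next most valuable goods in reserve, and apply the theorem of Chaudhury et al.~\cite{charity} to what remains. If the holder of $P$ receives nothing else, then her bundle is small. It can take the reserve and all leftover goods, and we are done. Otherwise every bundle is almost unenvied and the reserve is still available. We then exchange reserve goods for fractions of small goods, which serve as a currency.

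With this currency we build a \emph{separated allocation}. This is a fractional allocation together with a partition of the agents into groups, such that there is no envy and there is strict slack between groups. If the members of a group disagree about the goods they hold, we split the group by offering some of those goods at a fixed price. If they agree, we round the allocation and hand out their smallest goods in decreasing order of value. The few disputed or negligible goods go to one bundle that nobody envies.

The main difficulty is that a good negligible inside a group may be very valuable outside it. We therefore first make each group give up the goods that outsiders value most relative to its members. This creates exactly the slack that the later steps use.

Section~\ref{sec:key} defines separated allocations. Section~\ref{sec:exist} constructs one and proves Theorem~\ref{thm:three}, assuming Proposition~\ref{prop}. Section~\ref{sec:prop} proves that proposition.

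\subsection{Related Work}

Plaut and Roughgarden~\cite{pr} proved that \EFX{} allocations exist for two agents and for agents with a common ranking of the goods. For the latter case they ran the envy-cycle procedure of Lipton et al.~\cite{lipton} on the goods in decreasing order, and our last step builds on this idea. \EFX{} allocations also exist for three types of additive agents~\cite{types}, and for four agents with at most nine goods~\cite{nine}. They need not exist for submodular valuations~\cite{notexist} or for additive chores~\cite{hetao}. For additive goods, a $0.618$-approximation of \EFX{} was given in~\cite{amn,farhadi} and recently improved in~\cite{prakash}. The epistemic version of \EFX{} can always be achieved~\cite{eefx}.

The closest results to ours concern \EFkX. Exact \textsf{EF2X} allocations exist for restricted additive valuations~\cite{ars} and for four agents~\cite{ags}. Filos-Ratsikas, Kalantzis and Wang~\cite{fkw} obtained $\frac{k+1}{k+2}$-\EFkX{} for any number of agents. Like us, they use the fact that a bundle of at most $k$ goods imposes no constraint. Amanatidis et al.~\cite{akmv} combine approximate \EFkX{} with \textsf{EF1}.

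We borrow two further tools. Lemma~\ref{lem:pay} is the construction of envy-eliminating payments by Halpern and Shah~\cite{hs}, with a bound of the kind proved by Kawase et al.~\cite{kawase}. The use of evenly divided goods in the role of money appears in the work of Bei et al.~\cite{bei} on mixed divisible and indivisible goods.

\section{Preliminaries}

The \emph{envy} of agent $i$ toward a bundle is her value for it minus her value for her own bundle. Her \emph{slack} toward it is the negative of her envy. Multiplying one agent's valuation by a positive number does not affect our theorems, and we do so freely. We use the following result.

\begin{theorem}[Chaudhury et al.~\cite{charity}]\label{thm:charity}
For normalized monotone valuations, the goods can be partitioned into $X_1,\dots,X_n,U$ so that $|U|<n$, $v_i(X_i)\ge v_i(U)$ for all $i$, and $v_i(X_i)\ge v_i(X_j\setminus\{g\})$ for all $i,j$ and $g\in X_j$.
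\end{theorem}

Let $R\subseteq M$ be a set of \emph{small goods}, and let $M\setminus R$ be partitioned into $n$ possibly empty \emph{cores}. A \emph{portion} is a vector $z\in[0,1]^R$. For a function $f$ on $R$ we write $f(z)=\sum_g f(g)z(g)$, and $z|_S$ denotes $z$ with the entries outside $S$ set to zero. A \emph{fractional allocation} gives each agent $i$ a bundle consisting of one core and a portion $x_i$, where $\sum_i x_i(g)=1$ for all $g\in R$. When agents exchange bundles, cores and portions move together.

\begin{lemma}\label{lem:pay}
Let $A\subseteq N$ and $E\ge0$, and let $w_{ij}$ $(i,j\in A)$ be real numbers with $w_{ij}\le w_{ii}+E$. There are a permutation $\pi$ of $A$ and payments $h_j\in[0,nE]$ such that
$w_{i\pi(i)}+h_{\pi(i)}\ge w_{ij}+h_j$ for all $i,j\in A$.
\end{lemma}
\begin{proof}
Let $\pi$ maximize $\sum_i w_{i\pi(i)}$. For all $i,j$, draw an arc from $\pi(i)$ to $j$ of weight $w_{ij}-w_{i\pi(i)}$. No cycle has positive weight. Let $h_j\ge0$ be the maximum weight of a walk starting at $j$. Then the inequalities hold. The maximum is attained by a simple path, whose weight is $\sum_i w_{i\phi(i)}-\sum_i w_{i\pi(i)}$ for some map $\phi\colon A\to A$. This is at most $\sum_i(w_{ii}+E)-\sum_i w_{ii}\le nE$.
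\end{proof}

For $n\ge2$ we put
\[
\Gamma=1000n^3,\qquad K=\Gamma^{7n},\qquad \Lambda=\Gamma K,
\]
so that $\kappa(n)=\Lambda^{n+3}$.

\section{Key Ingredient: Separated Allocations}\label{sec:key}

Consider a fractional allocation, a partition of $N$ into \emph{groups}, and a portion $q$ called the \emph{currency}. A group is \emph{large} if it has at least two members. For $\sigma>0$, we say that the allocation is \emph{$\sigma$-separated} if it has the following properties.
\begin{description}
\item[(P1)] No agent envies a member of her own group, and every agent has slack at least $\sigma$ toward every bundle of another group.
\item[(P2)] Every agent $i$ has $v_i(q)\le1$. If $i$ belongs to a large group, then $v_i(q)=1$ and $x_i\ge\sigma q$.
\end{description}
Thus every member of a large group holds some currency, and all members value it equally. The next lemma uses it to remove small envy inside a group.

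\begin{lemma}\label{lem:rebalance}
Suppose that every agent $i$ in a set $A$ has $v_i(q)=1$, $x_i\ge nEq$, and envy at most $E$ toward the bundles of $A$. We can remove all envy inside $A$ by permuting its bundles and adding to each a multiple $\alpha q$ with $|\alpha|\le nE$. The total portion held by $A$ does not change, and no member loses more than $nE$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pay} to the values of the bundles, let $\bar h$ be the average payment, and add $(h_j-\bar h)q$ to bundle $j$. Agent $i$ now has value $w_{i\pi(i)}+h_{\pi(i)}-\bar h\ge w_{ii}-nE$.
\end{proof}

We call this operation \emph{rebalancing}. The following proposition says that a separated allocation is all we need. Its proof is given in Section~\ref{sec:prop}.

\begin{proposition}\label{prop}
Suppose that $v_i(g)\le1/K$ for all $i\in N$ and $g\in R$, and that there is a $(1/\Gamma)$-separated allocation. Then there are an allocation $X$ and a set $W\subseteq R$ with $|W|\le20n^2$ such that $v_i(X_i)\ge v_i(X_j\setminus Y)$ for all $i,j$ and all $Y\subseteq (X_j\cap R)\setminus W$ with $|Y|=3$.
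\end{proposition}

\section{Existence of an \EFkX{} Allocation}\label{sec:exist}

We prove Theorem~\ref{thm:three} by induction on $n$. It is trivial for $n=1$, so let $n\ge2$.

\subsection{Setting Aside the Most Valuable Goods}

For each agent, choose $\Lambda^{n+2}$ goods that are most valuable to her, or all goods if there are fewer. Let $P$ be the union of these sets, and let $R_0=M\setminus P$.

Suppose that $v_a(P)\ge v_a(R_0)$ for some agent $a$. Give $P$ to $a$, apply the induction hypothesis to the other agents and $R_0$, and add $P$ to the exceptional set. Agent $a$ envies nobody, her bundle lies in $B$, and $|B|\le\kappa(n-1)+n\Lambda^{n+2}\le\kappa(n)$.

We may therefore assume that $v_i(P)<v_i(R_0)$ for all $i$, and normalize so that $v_i(R_0)=1$. Every good of $R_0$ is then worth at most $\Lambda^{-(n+2)}$ to every agent. In particular, each agent has at least $\Lambda^{n+2}$ goods of positive value in $R_0$.

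For each agent, choose $\Lambda^{n+1}$ goods of $R_0$ that are most valuable to her. Their union $C$ is the \emph{reserve}. Let $\delta_i=\max\{v_i(g)\mid g\in R_0\setminus C\}$.

\begin{lemma}\label{lem:start}
Either the conclusion of Theorem~\ref{thm:three} holds, or there are an agent $a$ and a partition of $R_0\setminus C$ into $X_1,\dots,X_n,U$ with the following property. We have $|U|<n$, and if $a$ holds $P\cup X_a$ and every $j\ne a$ holds $X_j$, then each agent $i$ has envy at most $\delta_i$ toward every bundle.
\end{lemma}
\begin{proof}
Add $n$ artificial goods to $R_0\setminus C$. One of them is worth $3+v_i(P)$ to agent $i$, and the others are worth $3$ to everyone. Apply Theorem~\ref{thm:charity}. If some agent had no artificial good, her value would be at most $1$, and either $U$ would contain an artificial good or some bundle would contain two. Both are impossible. Hence every bundle contains exactly one artificial good.

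Replace the first artificial good by $P$ and delete the others. Let $a$ be the holder of $P$, and let $X_j$ be the part of bundle $j$ in $R_0\setminus C$. Every value has dropped by exactly $3$. So deleting any good of $X_j$ still removes all envy toward bundle $j$.

If $X_a=\emptyset$, give $a$ the set $B=P\cup C\cup U$. Then $|B|\le\kappa(n)$ and the conclusion of Theorem~\ref{thm:three} holds. Otherwise every non-empty bundle contains a good of $R_0\setminus C$, which bounds the envy of $i$ by $\delta_i$.
\end{proof}

From now on we consider the second case. Let $u_i$ be the largest value that $i$ assigns to one of these $n$ bundles, and let $\gamma=4n^2/\Lambda$. Since $v_i(C\cup U)\le 2n/\Lambda$, we have $u_i\ge1/(2n)$ and
\begin{equation}\label{eq:gamma}
\delta_i\le v_i(C)\le\gamma u_i,\qquad \gamma\le\frac1{500K}.
\end{equation}

\subsection{Turning the Reserve into a Currency}

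We would like to use the unallocated goods as a currency. However, their value may be concentrated on a few goods, and then they cannot be treated as divisible. We therefore \emph{fix} some reserve goods, which means that we put them permanently into cores, and take fractions of smaller goods out of the bundles in return. The \emph{pool} consists of everything that is not currently in a bundle.

The bundle containing $P$ may have almost nothing to give in return. We treat its holder separately, by means of the following multiplicative analogue of Lemma~\ref{lem:pay}.

\begin{lemma}\label{lem:scale}
Let $w_{ij}\ge0$ $(i,j\in N)$ satisfy $w_{ii}>0$ for all $i$ and $w_{ij}\le w_{ii}$ for all $i\ne a$. Let $\rho=w_{aa}/\max_j w_{aj}$. There are factors $t_j\in[\rho,1]$ with $t_a=1$ and a permutation $\pi$ such that $t_{\pi(i)}w_{i\pi(i)}\ge t_jw_{ij}$ for all $i,j$.
\end{lemma}
\begin{proof}
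Give the arc $(i,j)$ the weight $w_{ij}/w_{ii}$. For $j\ne a$, let $y_j$ be the maximum product of weights along a walk from $a$ to $j$ that does not return to $a$. Only arcs leaving $a$ can have weight above $1$. Hence the maximum is attained by a simple path, and $y_j\le1/\rho$. Moreover, $y_j\ge y_iw_{ij}/w_{ii}$ for $i,j\ne a$. Put
\[
s=\max\Big\{1,\ \max_{i\ne a}\,y_iw_{ia}/w_{ii}\Big\},\qquad t_j=\min\{1,s/y_j\}\quad(j\ne a),
\]
where $s/0=\infty$. Then $t_j\ge\rho$.

For $i\ne a$ we have $t_jw_{ij}\le t_iw_{ii}$ for all $j$. This is clear if $t_i=1$. If $t_i=s/y_i$, it follows from the inequality for $y_j$ when $j\ne a$, and from the definition of $s$ when $j=a$. We also have $t_jw_{aj}\le sw_{aa}$ for all $j$. So the identity is a suitable permutation if $s=1$.

If $s>1$, take an agent $i$ attaining $s$ and an optimal simple path from $a$ to $i$, and close it by the arc $(i,a)$. Every vertex $j\neq a$ of the path has $y_j\ge y_i\ge s$, and so $t_j=s/y_j$. The inequalities of the previous paragraph are therefore tight on all arcs of this cycle. Let $\pi$ map each vertex of the cycle to its successor and fix all other vertices.
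\end{proof}

Let $s_t=\Lambda^{n+1-t}$ for $t=1,\dots,n$. We perform three steps.

\begin{description}
\item[Step 1.] Initially all agents except $a$ are \emph{active}. In round $t=1,\dots,n-1$, repeat the following. Choose an active agent $j$ and an unfixed good $g\in R_0$ that maximize $v_j(g)/u_j$. Fix $g$ in the bundle of $j$, and move an amount $v_j(g)/u_j$ of every good of $X_j$ from this bundle to the pool. The round ends when some agent has received $s_t$ goods during it. That agent becomes inactive.

\item[Step 2.] Let $w_{ij}$ be the current value of agent $i$ for bundle $j$, except that for $i\ne a$ we let $w_{ii}$ be her largest value for any bundle. Apply Lemma~\ref{lem:scale}. For $j\ne a$, multiply the unfixed part of bundle $j$ by $t_j$ and move the rest of that part to the pool. Give bundle $\pi(i)$ to agent $i$.

\item[Step 3.] Fix in the bundle now held by $a$ her $s_n$ most valuable unfixed goods of $R_0$. Let $G$ be their total value to her.
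\end{description}

At most $n(s_1+\dots+s_n)<\Lambda^{n+1}$ goods are fixed in all. Hence every agent always has a most valuable unfixed good of $R_0$ in $C$, and we break ties so that only goods of $C$ are fixed. These goods are in the pool when they are chosen.

Let $I_j$ be the set fixed in bundle $j$ in Step 1. The fraction of $X_j$ removed in that step is $\Phi_j=v_j(I_j)/u_j\le\gamma$, so the step is feasible. Let $R$ be the set of goods of $R_0$ that are never fixed. Let $q$ be the final pool, viewed as a portion, and let $p_i=v_i(q)$.

\begin{lemma}\label{lem:currency}
After Step 3 the following statements hold.
\begin{enumerate}
\item[(i)] Every agent $i\ne a$ has $p_i>0$, envy at most $p_i/K$, and value at most $p_i/K$ for each good of $R$.
\item[(ii)] Agent $a$ has $G>0$, envy at most $2\gamma p_a-G$ toward every other bundle, and value at most $G/\Lambda$ for each good of $R$.
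\end{enumerate}
\end{lemma}
\begin{proof}
Let $i$ become inactive in round $t$, and let $m_i>0$ be her largest value for a good of $R_0$ that is unfixed at that moment. Then $m_i\ge\delta_i$, and each of her $s_t$ goods from round $t$ is worth at least $m_i$ to her. The portion removed from her bundle stays in the pool, so
\begin{equation}\label{eq:pool}
p_i\ge\Phi_iv_i(X_i)\ge\Phi_iu_i/2\ge s_tm_i/2 .
\end{equation}
In particular, each good of $R$ is worth at most $m_i\le p_i/K$ to her.

\emph{Envy after Step 1.} The value of $i$ for her own bundle is
$(1-\Phi_i)v_i(X_i)+\Phi_iu_i\ge v_i(X_i)\ge u_i-m_i$.
A good $g$ fixed in bundle $j$ while $i$ is active satisfies $v_i(g)\le u_iv_j(g)/u_j$, so such goods are worth at most $\Phi_ju_i$ in total. The remainder of $X_j$ is worth at most $(1-\Phi_j)u_i$. Bundle $a$ is unchanged. Thus the envy of $i$ is at most $E_i$, where $E_i/m_i$ is one more than the number of goods fixed in later rounds. Put $E_a=0$.

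\emph{Envy after Step 2.} Now let $i$ be any agent. Before this step, by \eqref{eq:gamma}, her own bundle is worth at least $(1-\gamma)u_i$ and every bundle is worth at most $(1+\gamma)u_i$. Hence $\rho\ge0.9$. After the step, her own bundle is worth at least $t_{\pi(i)}w_{i\pi(i)}-E_i$, and also at least $0.9(1-\gamma)u_i$. Bundle $j$ is worth at most $t_jw_{ij}+(1-t_j)v_i(I_j)$, where $I_a=\emptyset$. Her envy toward it is therefore at most $E_i+(1-t_j)\gamma u_i$.

The second term vanishes for $j=a$. For $j\ne a$, suppose first that the unfixed part of bundle $j$ was worth less than $u_i/2$ to her. Then the bundle is worth less than $(1/2+\gamma)u_i$, and she does not envy it. Otherwise the step moved a value of at least $(1-t_j)u_i/2$ to the pool, and so $(1-t_j)\gamma u_i\le2\gamma p_i$. In all cases her envy is at most $E_i+2\gamma p_i$.

\emph{Envy after Step 3.} This step lowers the envy of $a$ by $G$. The goods it fixes have positive value to her and are at least as valuable as every good of $R$. This proves (ii). For $i\ne a$ it adds at most $s_nm_i$ to the envy, and $E_i+s_nm_i\le3ns_{t+1}m_i$. By \eqref{eq:pool}, her final envy is at most $(6n/\Lambda+2\gamma)p_i\le p_i/K$.
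\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The cores are formed by $P$ and the fixed goods, and the currency is $q$. Rescale the valuation of each $i\ne a$ so that $p_i=1$.

\emph{Case 1: $p_a\ge G/4$.} Rescale $v_a$ so that $p_a=1$. By Lemma~\ref{lem:currency}, all envies and all values of goods in $R$ are at most $1/K$. Add $q/n$ to every bundle, and rebalance $N$ with $E=1/K$. Every portion is still at least $(1/n-n/K)q\ge q/\Gamma$. With $N$ as the only group, the allocation is $(1/\Gamma)$-separated.

\emph{Case 2: $p_a<G/4$.} Rescale $v_a$ so that $G=1$. Again all goods of $R$ are worth at most $1/K$ to everyone. Divide $q$ equally among the agents other than $a$, and rebalance them with $E=1/K$. They have slack at least $1/(n-1)-(n+1)/K\ge1/\Gamma$ toward $a$. Agent $a$ has slack at least $1-2\gamma p_a-p_a\ge1/2$ toward each of them. With the groups $\{a\}$ and $N\setminus\{a\}$, the allocation is $(1/\Gamma)$-separated.

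In both cases Proposition~\ref{prop} gives an allocation $X$ and a set $W$. Put $B=(M\setminus R)\cup W$. Then $|B|\le n\Lambda^{n+2}+\Lambda^{n+1}+20n^2\le\kappa(n)$, as required.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

Throughout this section, every good of $R$ is worth at most $\delta=1/K$ to every agent. Given a $\sigma$-separated allocation with $\sigma\ge\Gamma^6\delta$, we put
\[
\mu=\sigma/\Gamma,\qquad b=\sigma/\Gamma^2,\qquad \tau=\sigma/\Gamma^3,\qquad \theta=\sigma/\Gamma^4,\qquad \varepsilon=1/\Gamma .
\]
Note that $\delta\le\theta/\Gamma^2$ and $\varepsilon\tau=\theta$.

For a group $A$, let $f_A(g)=\max_{i\in A}v_i(g)$. A good $g\in R$ is \emph{regular} for $A$ if $f_A(g)>0$ and $v_i(g)\ge(1-\varepsilon)f_A(g)$ for all $i\in A$. Otherwise it is \emph{irregular}. The \emph{dispute} of $A$ is the $f_A$-value of the irregular part of $\sum_{j\in A}x_j$.

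\subsection{Protecting the Slack between Groups}

The next lemma allows a group to move goods of small $f_A$-value among its bundles, even if outsiders value these goods highly.

\begin{lemma}\label{lem:protect}
A $\sigma$-separated allocation can be changed into a fractional allocation with the same groups that has the following properties, for some numbers $r_{A\ell}\ge0$ indexed by the groups $A$ and the agents $\ell\notin A$.
\begin{description}
\item[(Q1)] There is no envy inside a group, and $x_j\ge\mu q/2$ for every member $j$ of a large group.
\item[(Q2)] Agent $\ell$ has slack at least $\sigma/2+r_{A\ell}\,b/n$ toward every bundle of $A$.
\item[(Q3)] If $A$ is large, then the part of $\sum_{j\in A}x_j$ on the goods with $v_\ell(g)>r_{A\ell}f_A(g)$ is worth at most $2n\mu$ to $\ell$.
\end{description}
\end{lemma}
\begin{proof}
Put $r_{A\ell}=0$ if $A$ is not large. For a large group $A$ and $\ell\notin A$, order $R$ by non-increasing ratio $v_\ell(g)/f_A(g)$, with the goods of $f_A$-value zero first. The \emph{$(A,\ell)$-head} of a portion $z$ with $f_A(z)\ge b$ is the shortest initial segment $S$ with $f_A(z|_S)\ge b$. It satisfies $f_A(z|_S)\le2b$.

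For every member $j$ of a large group $A$, we have $f_A(x_j-\mu q)\ge\sigma-\mu\ge b$. Take out of her bundle the restriction of $x_j-\mu q$ to the union of its $(A,\ell)$-heads over all $\ell\notin A$. She loses a value of at most $2nb$. Let $d$ be the sum of all portions taken out.

Let $S_{A\ell}$ be the $(A,\ell)$-head of $d$, and let $r_{A\ell}$ be the ratio of its last good, which is finite. Then
\begin{equation}\label{eq:head}
v_\ell(d|_{S_{A\ell}})\ge r_{A\ell}\,b .
\end{equation}
For each $j\in A$, the portion $d$ is at least $x_j-\mu q$ on the $(A,\ell)$-head of $x_j-\mu q$. Hence $S_{A\ell}$ is contained in that head.

We say that a large group $A$ \emph{refuses} the goods of $\bigcup_{\ell\notin A} S_{A\ell}$. Other groups refuse nothing. The part of $d$ that a group refuses is worth at most $2nb$ to each of its members. For each good $g$, divide $d(g)$ equally among the agents whose groups do not refuse $g$. If there are no such agents, divide it equally among all agents.

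Of every good that her group does not refuse, an agent receives at least as much as anyone else. So no slack falls by more than $4nb$. Now let $A$ be large, $j\in A$ and $\ell\notin A$. Of each good in $S_{A\ell}$ that the group of $\ell$ does not refuse, agent $\ell$ receives at least a $1/n$ share and $j$ receives nothing. By \eqref{eq:head}, the slack of $\ell$ toward $j$ is now at least
\[
\sigma-4nb+(r_{A\ell}\,b-2nb)/n .
\]

All goods with $v_\ell(g)>r_{A\ell}f_A(g)$ lie in $S_{A\ell}$. Of these, $A$ holds only the portions $\mu q$ that were left in place and its share of the goods refused by every group. Their value to $\ell$ is at most $n\mu+2nb\le2n\mu$. This gives (Q3).

Finally, rebalance every large group with $E=4nb$. This is possible because $4n^2b\le\mu/2$, and it gives (Q1). It does not affect (Q3), and it lowers each slack between groups by at most $8n^2b$. So (Q2) holds as well.
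\end{proof}

By (Q3), every portion $z\le\sum_{j\in A}x_j$ of a large group satisfies
\begin{equation}\label{eq:move}
v_\ell(z)\le r_{A\ell}f_A(z)+2n\mu\qquad(\ell\notin A).
\end{equation}

\subsection{Splitting a Group}

A group with a large dispute can be split in two.

\begin{lemma}\label{lem:split}
Suppose that (Q1)--(Q3) hold and that some large group $A$ has dispute greater than $\theta$. Then there is a $(\sigma/\Gamma^7)$-separated allocation with one more group.
\end{lemma}
\begin{proof}
There are $i,i'\in A$ such that the goods with $v_i(g)=f_A(g)$ and $v_{i'}(g)<(1-\varepsilon)f_A(g)$ contribute more than $\theta/n^2$ to the dispute. Take the same fraction, at most one half, of these goods out of every bundle of $A$, so that the resulting portion $z$ has $f_A(z)=\theta/(2n^2)$. The envy inside $A$ is now at most $\theta$, and each of its portions is at least $\mu q/4$. Rebalance $A$ with $E=\theta$.

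The values of $z$ to the members of $A$ range over an interval of length at least $\varepsilon\theta/(2n^2)$. Hence there are a price $c\in[0,\theta]$ and a partition of $A$ into non-empty sets $A^+$ and $A^-$ such that
\[
v_j(z)\ge c+\frac{\varepsilon\theta}{4n^3}\quad(j\in A^+),\qquad
v_j(z)\le c-\frac{\varepsilon\theta}{4n^3}\quad(j\in A^-).
\]
Add $(z-cq)/|A^+|$ to every bundle of $A^+$, and add $cq/|A|$ to every bundle of $A$. All goods are allocated again. There is no envy inside $A^+$ or inside $A^-$. The slack between them is at least $\varepsilon\theta/(4n^4)\ge\sigma/\Gamma^7$ in both directions. Every portion in $A$ is at least $(\mu/4-(n+1)\theta)q\ge(\sigma/\Gamma^7)q$.

It remains to check the slack between $A$ and the other groups. A member of $A$ has lost at most $(n+2)\theta$. By \eqref{eq:move}, the value of $\ell\notin A$ for a bundle of $A$ has risen by at most $r_{A\ell}\theta+2n\mu+(n+1)\theta$. Since $\theta\le b/n$, property (Q2) shows that all these slacks are still at least $\sigma/4$.
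\end{proof}

\subsection{Finishing When All Groups Agree}

\begin{lemma}\label{lem:finish}
Suppose that (Q1)--(Q3) hold and that every large group has dispute at most $\theta$. Then the conclusion of Proposition~\ref{prop} holds.
\end{lemma}
\begin{proof}
We first round the allocation, then treat each large group separately, and finally compare different groups.

\medskip\noindent\emph{Rounding.}
For each agent $j$, consider the following linear functions of $x_j$. The first are $v_i(x_j)$ for $i\in N$. If $j$ belongs to a large group $A$, we add the $f_A$-values of the regular and the irregular part of $x_j$. We also add, for each $\ell\notin A$, the $v_\ell$-value of its part on the goods with $v_\ell(g)>r_{A\ell}f_A(g)$. There are at most $3n^2$ functions in total, and their coefficients lie in $[0,\delta]$.

The fractional allocations on which all these functions keep their current values form a polytope. A vertex of it has at most $|R|+3n^2$ non-zero entries, so it splits at most $3n^2$ goods. Give each split good to an arbitrary agent. Each function changes by at most $3n^2\delta\le\theta/(2n)$.

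We now have an integral allocation. The envy inside groups is at most $\theta$, and (Q2) and \eqref{eq:move} hold up to an additive $\theta$. In a large group $A$, the dispute is at most $2\theta$, and the regular goods of each bundle have $f_A$-value at least $\mu/2-2\theta\ge2\tau$.

\medskip\noindent\emph{The smallest goods of a group.}
Fix a large group $A$, write $f=f_A$, and let $L=20n$. List the regular goods held by $A$ in non-increasing order of $f$. The \emph{tail} of a good consists of that good and all later ones. Let $T$ be the shortest tail with $f(T)\ge\tau$, so that $f(T)\le\tau+\delta$.

Let $g^*$ be the first good of $T$ whose tail has $f$-value at most $Lf(g^*)$. Such a good exists, since the last good qualifies. Let $J$ be its tail and let $\beta=f(g^*)>0$. Let $W_A$ be the shortest block of goods immediately before $J$ with $f(W_A)\ge L\beta$. It lies in $T$ because $\tau\ge2L\delta$, and it has at most $L$ goods.

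Let $\beta'$ be the $f$-value of the first good of $W_A$. The tail of this good has value more than $L\beta'$ and at most $\beta'+2L\beta$. Hence
\begin{equation}\label{eq:window}
\beta\le\beta'\le3\beta,\qquad f(W_A\cup J)\le(2L+3)\beta\le3(L-1)\beta .
\end{equation}
Let $T'=T\setminus(W_A\cup J)$. Then $f(T')\ge\tau/2$.

\medskip\noindent\emph{Preparing the bundles.}
From each bundle of $A$, take out its goods in $T$. Then take out further regular goods until the $f$-value taken from that bundle lies in $[\tau+\delta,\tau+2\delta]$. Return the goods outside $T$ one at a time, each to a bundle that has so far got back the least $f$-value. The net changes in $f$-value of any two bundles differ by at most $2\delta$. Since the goods are regular, the envy inside $A$ rises by at most $2\delta+\varepsilon(2\tau+5\delta)\le2\delta+3\theta$.

Choose one bundle $Z$ of $A$. Put into it the set $J$ and all irregular goods held by $A$. Also put into it an imaginary good worth $\beta'$ to every member, which will be deleted at the end. The envy inside $A$ is now at most
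\[
\theta+(2\delta+3\theta)+4\theta+L\delta+3\delta\le10\theta .
\]
The goods of $T'\cup W_A$ remain to be placed.

The \emph{debt} $D$ of the bundles is the minimum of $\sum_jh_j$ over all payments $h_j\ge0$ attached to the bundles such that some assignment of the bundles to $A$ is envy-free with these payments. By Lemma~\ref{lem:pay}, we currently have $D\le10n^2\theta<\tau/4$. To \emph{insert} a good, we take optimal payments and add the good to a bundle with the largest payment.

\begin{claim}\label{cl:debt}
Inserting a regular good $g$ changes the debt $D$ into a debt $D'\le\max\{D-f(g)/2,\ 2nf(g)\}$. If the largest payment is at least $f(g)$, then $D'\le D-f(g)/2$.
\end{claim}
\begin{proof}[Proof of the claim]
If the largest payment is at least $f(g)$, lower it by $f(g)$. The total becomes $D-f(g)$. Otherwise raise all other payments by $f(g)$. The total is then less than $(2n-1)f(g)$. In both cases the envy with payments is at most $\varepsilon f(g)$, because $g$ is regular. By Lemma~\ref{lem:pay}, further payments of total at most $n^2\varepsilon f(g)\le f(g)/2$ remove it.
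\end{proof}

\noindent\emph{Placing the remaining goods.}
Insert the goods of $T'$ in the order of the list. For $g\in T'$, let $F_g$ be the $f$-value of the goods of $T'$ after $g$. The initial debt is less than $f(T')/2$, so Claim~\ref{cl:debt} bounds the resulting debt by
\[
\max_{g\in T'}\,\big(2nf(g)-F_g/2\big).
\]
The tail of $g\in T'$ has value more than $Lf(g)$. By \eqref{eq:window}, this gives $F_g\ge(L-1)(f(g)-3\beta)$. We also have $F_g\ge0$ and $L-1\ge4n$. Hence the debt is at most $6n\beta$.

Next, insert goods of $W_A$ as long as the largest optimal payment exceeds $\beta'$. Each insertion lowers the debt by $f(g)/2$, and $f(W_A)/2\ge10n\beta$. So we reach optimal payments that are all at most $\beta'$. Use the corresponding assignment and drop the payments. The envy inside $A$ is now at most $\beta'$.

Place the rest of $W_A$ by the envy-cycle procedure~\cite{lipton}. That is, rotate bundles along envy cycles inside $A$ until some bundle is not envied by any member, add a good to that bundle, and repeat. No member's value decreases, and the envy stays at most $\beta'$.

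Now delete the imaginary good. No member of $A$ envies $Z$, and the envy toward every other bundle of $A$ is at most $2\beta'$. In a bundle other than $Z$, every good of $R\setminus W_A$ is regular and precedes $W_A$ in the list. It is therefore worth at least $(1-\varepsilon)\beta'$ to every member. Deleting any three such goods removes all envy inside $A$.

\medskip\noindent\emph{Comparing different groups.}
The goods moved inside $A$ after the rounding have total $f$-value at most $n(\tau+2\delta)+2\theta\le2n\tau$. By \eqref{eq:move}, the value of $\ell\notin A$ for a bundle of $A$ has risen by at most $2n\tau r_{A\ell}+2n\mu+\theta$.

When the payments were dropped, each member of $A$ received a bundle worth at least the bundle she held after the rounding, as it then stood, minus $\beta'$. Counting the imaginary good, she has therefore lost at most $2n\tau+2\beta'\le3n\tau$ since the rounding. The bundles of groups that are not large have not changed.

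After all large groups have been treated, (Q2) shows that the slack of $\ell$ toward a bundle of another group $A$ is at least
\[
\sigma/2-2\theta-3n\tau-2n\mu+r_{A\ell}\,(b/n-2n\tau)\ge0 .
\]
So there is no envy between groups. The union $W$ of the sets $W_A$ has at most $nL=20n^2$ goods, and it has the required property.
\end{proof}

We combine the three lemmas.

\begin{proof}[Proof of Proposition~\ref{prop}]
Start with $\sigma=1/\Gamma$ and apply Lemma~\ref{lem:protect}. If every large group has dispute at most $\theta$, finish by Lemma~\ref{lem:finish}. Otherwise apply Lemma~\ref{lem:split}, replace $\sigma$ by $\sigma/\Gamma^7$, and repeat. Each split increases the number of groups, so there are at most $n-1$ splits. Hence $\sigma\ge\Gamma^{-1-7(n-1)}=\Gamma^6\delta$ throughout, as the lemmas require.
\end{proof}

\section{Conclusion}

We have shown that, for any number of agents with additive valuations, all goods can be allocated so that envy is bounded by a number of least valuable goods that does not depend on $m$. Outside an exceptional set whose size depends only on $n$, any three goods suffice.

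Several questions remain. The first is how small $k$ can be. Our bound loses a polynomial factor at each split and a further factor in each round of Step 1, and we do not know whether a polynomial or a constant $k$ is possible. The second is whether \EFkX{} with $k$ independent of $m$ can be combined with \textsf{EF1} or \textsf{PROPavg}. Our construction puts all the most valuable goods into one bundle, so this needs a new idea. Finally, the \EFX{} problem asks for Theorem~\ref{thm:three} with $B=\emptyset$ and one good in place of three. Achieving one good with a bounded set $B$ is a natural next step.

\end{document}
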